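\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{remark}[section]
\newenvironment{remark}{\par\medskip\stepcounter{remark}\noindent$\triangleleft$
\textbf{Remark \thesection.\theremark: }}{$\triangleright$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{T.V.}}
\newcommand{\R}{\mathbb R}

\title{Resonance and the optimal convergence rate\\ of the Glimm scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of convergence of the deterministic Glimm scheme for
strictly hyperbolic systems whose fields are genuinely nonlinear or linearly
degenerate, at least one being genuinely nonlinear. Among data of small total
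variation $\delta$, the largest $L^1$ error at time $T$ with mesh $h$ is at
least of order $\delta^{3/2}\sqrt{hT}$, whatever the sampling sequence. The van
der Corput sequence attains this order. For general sequences of logarithmic
discrepancy, where the known bound is $o(1)\sqrt h\,|\ln h|$, the best possible
bound is of order $\delta^{3/2}\sqrt{hT\ln(T/h)}$. The lower bounds are produced
by one shock, whose speed is kept in resonance with the sampling.
\end{abstract}

\section{Introduction}
We study the Cauchy problem for a strictly hyperbolic system of $d$
conservation laws on the line,
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad u(0,x)=\bar u(x).
\end{equation}
The flux is smooth near a state $u_*$, and each characteristic field is
genuinely nonlinear or linearly degenerate \cite{Lax}. When $\bar u$ has small
total variation, the entropy solution $S_t\bar u$ exists for all times and is a
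Lipschitz function of the data in $L^1$ \cite{Glimm}, \cite{BLY}, \cite{Book}.
Its existence was first proved by means of the Glimm scheme, which also serves
as a numerical method \cite{Colella}. A linear change of $(t,x)$ places all
characteristic speeds in $]0,1[$ and turns the staggered scheme of \cite{Glimm}
into
\begin{equation}\label{scheme}
u^{n+1}_j=\mathcal R\big(u^n_{j-1},u^n_j;\theta_n\big),\qquad u^0_j=\bar u(jh).
\end{equation}
Here $\Delta t=\Delta x=h$, $\mathcal R(v,v';x/t)$ solves the Riemann problem
with data $v,v'$, and $\theta=(\theta_n)_{n\geq0}$ is a sequence in $[0,1]$.
Both $\bar u$ and $\mathcal R$ are taken right continuous. We set
$u^h(nh,x)=u^n_j$ for $jh\leq x<(j+1)h$.

Liu \cite{Liu} proved convergence for every equidistributed sequence. For a
scalar equation, Hoff and Smoller \cite{HS} obtained deterministic error bounds,
and Lucier \cite{Lucier} bounded the mean error under random sampling by
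$O(\sqrt h)$. For systems the basic result is due to Bressan and Marson
\cite{BM}. Define the discrepancy of a finite set $B$ of time steps as
\[
\Delta(B)=\sup_{0\leq\lambda\leq1}
\big|\#\{n\in B:\theta_n<\lambda\}-\lambda\,\#B\big|.
\]
They assume that
\begin{equation}\label{logdisc}
\Delta(B)\leq\Gamma\,(1+\ln\#B)\qquad\text{for every interval $B$},
\end{equation}
and prove that $\|u^h(T)-S_T\bar u\|_{L^1}=o(1)\sqrt h\,|\ln h|$. Later work
extended this same rate to more general systems; see \cite{AM10}, \cite{AM11},
\cite{BiM}, \cite{MB}. On the other hand, under (\ref{logdisc}) a single shock
is computed with error $O(h|\ln h|)$. The examples of \cite{TT}, \cite{Sabac},
which show that monotone schemes are no better than $\sqrt h$, exploit numerical
diffusion, and the Glimm scheme has none. To our knowledge it has remained open
whether a well chosen sequence can do better than $\sqrt h$, and whether a
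logarithm is needed.

We answer both questions. Let
\[
\mathcal D_\delta=\big\{\bar u:\ \TV\{\bar u\}\leq\delta,\
\|\bar u-u_*\|_{L^\infty}\leq\delta\big\},\qquad
\mathcal E=\sup_{\bar u\in\mathcal D_\delta}\|u^h(T)-S_T\bar u\|_{L^1},
\]
where $h=T/N$ and $N$ is large. If one field is genuinely nonlinear, we show that
\[
\mathcal E\geq c\,\delta^{3/2}\sqrt{hT}\qquad\text{for \emph{every} sequence }\theta.
\]
The van der Corput sequence satisfies the reverse inequality, with a different
constant. Under (\ref{logdisc}) alone one has
$\mathcal E=O(1)\,\delta^{3/2}\sqrt{hT\ln N}$, and this cannot be improved. The
full statement is Theorem \ref{main}.

The lower bounds use an idea of Baiti, Bressan and Jenssen \cite{BBJ}. In their
analysis of the Lax-Friedrichs scheme, a change of size $\eps$ in the speed of a
shock makes the errors due to rounding its position to the grid act coherently.
Over $\eps^{-2}$ steps this creates $\eps^{-1}$ oscillations of size $\eps$, and
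thus a variation of order one. In \cite{BJB} the speed is varied in time so as
to maintain the resonance. We use the same scales in the opposite direction. A
fixed amount of variation is spent on $\eps^{-1}$ changes of speed of size
$\eps$, timed so that each of them moves the computed shock by one cell. The
counting is akin to Schmidt's bound for the discrepancy of convex sets
\cite{Schmidt}. The upper bounds refine the method of \cite{BM}, which rests on
Liu's wave tracing. We prove the version that we need, since both the power of
$\delta$ and the exact dependence on $\Delta$ matter here.

\section{Outline of the construction}
This section is only heuristic. Take $h=1$, $T=N$, and a shock of Burgers'
equation with states $u_->u_+$, strength $\delta$ and speed $s$. The scheme
advances the shock by one cell at step $n$ exactly when $\theta_n<s$. After $n$
steps it is therefore at the node $Z_n(s)$, where
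\begin{equation}\label{Z}
Z_n(\lambda):=\#\{0\leq n'<n:\ \theta_{n'}<\lambda\}.
\end{equation}
For a good sequence, $Z_N(s)$ is very close to $sN$.

Now raise the left state by a small amount $a$. The speed becomes $s+a/2$. The
scheme notices this only at the steps where $\theta_n\in[s,s+a/2[$, and there
are about $aN/2$ of them. Suppose that the left state is raised only around
these steps, by short pulses sent in from the left. Then the computed shock
still gains $aN/2$ cells, while the exact shock gains very little.

Each pulse has variation $2a$, so we can afford $a^2N=c_1\delta$. The pulses are
themselves transported by the scheme, with speeds known up to $O(a)$. Their
width must therefore be of order $aN$, which gives them a total $L^1$ norm of
order $c_1\delta\,aN$. For small $c_1$ this is negligible compared with the
error caused by the misplaced shock, namely
\[
\delta\,aN\approx\delta^{3/2}\sqrt N .
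\]
If the relevant steps come in clusters of $\nu$, one pulse serves a whole
cluster, and the error is multiplied by $\sqrt\nu$. We will see that
(\ref{logdisc}) permits clusters with $\nu\approx\ln N$.

For a system, the pulses generate waves of all families, and the total strength
of these waves is much larger than $a$. The main task is to control the shock
speed nevertheless, to within a small fraction of $a$.

\section{Waves in the Glimm scheme}
We collect the known facts that will be used; see \cite{Lax}, \cite{Glimm},
\cite{Liu}, \cite{Book}. Until Section \ref{final} we take $h=1$ and write $u^n$
for $u^h(n,\cdot)$. The symbols $C$, $c$ and $O(\cdot)$ involve only constants
that depend on $f$ and $u_*$. The norm $\|\cdot\|$ is that of $L^1(\R)$, and $H$
is the Heaviside function.

Let $\lambda_1<\dots<\lambda_d$ be the eigenvalues of $Df$, with dual bases of
right and left eigenvectors $r_i$, $\ell_i$, and put
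$\lambda_i^*=\lambda_i(u_*)$. We work so close to $u_*$ that the ranges of the
$\lambda_i$ are disjoint. For genuinely nonlinear fields we normalize
$\nabla\lambda_i\cdot r_i=1$.

Denote by $\Psi_i(\sigma)v$ the right state of the $i$-wave with left state $v$
and size $\sigma$. For rarefactions and contacts, $\Psi_i$ is the flow of $r_i$.
Shocks correspond to $\sigma<0$ in a genuinely nonlinear field, and are
parametrized by $\lambda_i(\Psi_i(\sigma)v)=\lambda_i(v)+\sigma$. The right
state and the speed of a shock have the form
\begin{equation}\label{shock}
\Psi_i(\sigma)v=v+\sigma\,r_i(v,\sigma),\qquad
\lambda_i(v,\sigma)=\lambda_i(v)+\frac\sigma2+\sigma^2g_i(v,\sigma),
\end{equation}
with smooth $r_i(v,\sigma)$ and $g_i(v,\sigma)$. For all fields
$r_i(v,0)=r_i(v)$ and $\lambda_i(v,0)=\lambda_i(v)$. For a vector $\sigma$ we
write $\Psi(\sigma)=\Psi_d(\sigma_d)\circ\dots\circ\Psi_1(\sigma_1)$. The sizes
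and the intermediate states of a Riemann solution are Lipschitz functions of its
data, and so is $\mathcal R(v,v';\cdot)\in L^1(0,1)$.

Node $j$ separates the cells $j-1$ and $j$. At time $n$ it carries the
\emph{fan} $\mathcal R(u^n_{j-1},u^n_j;\cdot)$. A wave in this fan, or a part of
a rarefaction, moves to node $j+1$ if its speed exceeds $\theta_n$, and stays
otherwise. At time $n+1$, node $j$ has thus received waves $\sigma'$ from the
left and retained waves $\sigma''$. Its new fan $\sigma$ is determined by
\[
u^{n+1}_j=\Psi(\sigma'')\Psi(\sigma')u^{n+1}_{j-1}=\Psi(\sigma)u^{n+1}_{j-1}.
\]
The waves $\sigma_i'$ and $\sigma_l''$ \emph{approach} if $i>l$, or if $i=l$ and
one of them is a shock. To this node and time we attach the quantities
\[
D=\sum_{\text{approaching}}|\sigma_i'\sigma_l''|,\qquad
\gamma=\sum_{\sigma_i'\sigma_i''<0}\min\{|\sigma_i'|,|\sigma_i''|\},\qquad
I=D+\delta\gamma .
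\]
Glimm's interaction estimate, valid for all small $\sigma',\sigma''$, reads
\begin{equation}\label{inter}
|\sigma-\sigma'-\sigma''|\leq CD,\qquad
|\Psi(\sigma'')\Psi(\sigma')v-\Psi(\sigma'+\sigma'')v|\leq CD.
\end{equation}
If $\delta$ is small and $\bar u\in\mathcal D_\delta$, then for every $\theta$
the scheme is defined for all $n$ and $|u_j^n-u_*|\leq C\delta$. The total
strength of the waves at any time is at most $C\delta$. Summing over all nodes
and times,
\begin{equation}\label{sums}
\sum D\leq C\delta^2,\qquad \sum\gamma\leq C\delta,\qquad \sum I\leq C\delta^2.
\end{equation}

Finally, on functions of small variation with values near $u_*$, the semigroup
satisfies $\|S_tv-S_tv'\|\leq L\|v-v'\|$ and propagates information with speeds
in $[0,1]$. Let $\psi(t,x)$ be piecewise constant, with small variation and
values near $u_*$. Suppose that it has finitely many straight fronts, with
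speeds $\dot x_\alpha\in[0,1]$ and one-sided states $v_\alpha^\pm(t)$. The error
formula \cite[Theorem 2.9]{Book} then gives
\begin{equation}\label{errform}
\begin{gathered}
\|\psi(m)-S_m\psi(0)\|\leq L\int_0^m\sum_\alpha e_\alpha(t)\,dt,\\
e_\alpha=\int_0^1\big|\mathcal R(v_\alpha^-,v_\alpha^+;\xi)-v_\alpha^-
-(v_\alpha^+-v_\alpha^-)H(\xi-\dot x_\alpha)\big|\,d\xi .
\end{gathered}
\end{equation}

\section{A shock in resonance with the sampling}\label{res}
In this section the $k$-th field is genuinely nonlinear. For small $\varrho>0$
let
\[
u_-=u_*,\qquad u_+=\Psi_k(-\varrho)u_*,\qquad
s=\lambda_k(u_*,-\varrho)=\lambda_k^*-\frac\varrho2+O(\varrho^2).
\]
Given $a>0$ and a Lipschitz function $\phi:\R\to[0,1]$ with compact support, we
take as initial datum
\begin{equation}\label{datum}
\bar u(x)=\begin{cases}u_-+a\,\phi(x)\,r_k(u_-)&\text{for }x<0,\\
u_+&\text{for }x\geq0.\end{cases}
\end{equation}
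If $a\leq\varrho$ and $a\,\TV\{\phi\}\leq\varrho$, then
$\bar u\in\mathcal D_{C\varrho}$.

\subsection{Speed of the computed shock}
\begin{proposition}\label{speed}
There are constants $K\geq1$ and $\kappa>0$ with the following property. Let
$\varrho$ be small, $a\leq\kappa\varrho$, $a\,\TV\{\phi\}\leq\varrho$, and let
$\theta$ be arbitrary. Then at each time $n$ there is a node $X_n$ whose fan
contains a $k$-shock, of speed $s_n$, such that
\begin{equation}\label{X}
X_n=\#\{0\leq n'<n:\theta_{n'}<s_{n'}\},\qquad
|u^n_j-u_-|\leq Ka\quad\text{for }j<X_n.
\end{equation}
Moreover,
\begin{equation}\label{sn}
\frac a2\,\phi(j_n)-K\varrho a\leq s_n-s\leq\frac a2+K\varrho a
\end{equation}
for some integer $j_n$ with
\begin{equation}\label{foot}
Z_n(\lambda_k^*-Ka)\leq X_n-1-j_n\leq Z_n(\lambda_k^*+Ka).
\end{equation}
\end{proposition}

\begin{proof}
We call the $k$-wave at $X_n$ the main shock, starting from $X_0=0$. For a state
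$v$ in any fan, put $w_i=\ell_i(u_\mp)\cdot(v-u_\mp)$, with the upper sign to
the left of the main shock and the lower sign to its right. Let $w_i(n,j)$ be
the value for $v=u^n_j$. We show by induction on $n$ that $|w_i(n,j)|\leq2a$ for
all $i,j$. This is clear for $n=0$. Assume that it holds up to time $n$.

\emph{1. Variation of $w_i$ within a fan.} At all times up to $n$, every state
in every fan is within $Ca$ of $u_\mp$, and every wave other than the main shock
has strength $O(a)$. The main shock has size $\sigma=-\varrho+O(a)$ and speed
$s+O(a)$. For small $\kappa$ it is indeed a shock, with $|\sigma|\geq\varrho/2$
and speed less than $\lambda_k^*$. The $k$-waves to its left have speeds in
$]\lambda_k^*-Ka,\lambda_k^*+Ka[$, for a suitable $K$.

We claim that $w_i$ changes by at most $Ca$ times the strength across any wave,
or part of a wave, of a family $l\neq i$. For a small wave this holds because
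$\ell_i(u_\mp)\cdot r_l(v)=O(a)$. For the main shock, with states $v_\mp$,
formula (\ref{shock}) gives
\[
(v_+-u_+)-(v_--u_-)=(\sigma+\varrho)\,r_k(u_-)+O(\varrho a).
\]
Since $\ell_i(u_+)=\ell_i(u_-)+O(\varrho)$, the jump of $w_i$ is $O(\varrho a)$
for $i\neq k$. This proves the claim. We also note that $w_i$ is monotone along
an $i$-rarefaction.

\emph{2. Backward paths.} Fix $i$ and a sign $\pm$. The state $u^{n+1}_j$ is
sampled from the fan at node $j$. Set $j'=j-1$ if the sample lies before the
$i$-wave, and $j'=j$ if it lies after it. A wave of size zero is here given its
characteristic speed. If the sample lies inside an $i$-rarefaction, choose $j'$
on the side where $\pm w_i$ is larger. By step 1,
\begin{equation}\label{onestep}
\pm w_i(n+1,j)\leq\pm w_i(n,j')+Cab,
\end{equation}
where $b$ is the strength of the waves of families $l\neq i$ between the sample
and the cell $j'$.

Let $A(n,j)$ be the total strength, at time $n$, of the waves of families $l>i$
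at nodes $\leq j$ and of families $l<i$ at nodes $>j$. If $j'=j-1$, all waves of
families $l>i$ leave node $j$, and $b$ is the strength of the waves of families
$l<i$ that stay there. If $j'=j$, all waves of families $l<i$ stay at node $j$,
and $b$ is the strength of the waves of families $l>i$ that leave it. In both
cases (\ref{inter}) yields
\[
A(n+1,j)\leq A(n,j')-b+C\sum D,
\]
the sum being over the nodes at time $n+1$.

Repeating the choice of $j'$, we obtain a path from the cell $(n+1,j)$ back to a
cell $(0,j^0)$. By (\ref{sums}), the sum of the quantities $b$ along it is at
most $C\varrho$. Hence
\begin{equation}\label{path}
\pm w_i(n+1,j)\leq\pm w_i(0,j^0)+C\varrho a .
\end{equation}
Now $w_i(0,j^0)=a\phi(j^0)$ if $i=k$ and $j^0<0$, and $w_i(0,j^0)=0$ otherwise.
For small $\varrho$ this completes the induction and proves (\ref{X}).

\emph{3. The speed.} By construction, a path with $i=k$ never crosses the main
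shock. So (\ref{path}) shows that $w_i(n,j)=O(\varrho a)$, except when $i=k$ and
$j<X_n$. Applying (\ref{path}) with both signs to the cell $X_n-1$, we find
\begin{equation}\label{wk}
a\phi(j_n)-C\varrho a\leq w_k(n,X_n-1)\leq a+C\varrho a,
\end{equation}
where $j_n$ is the foot of the path for the lower sign. This path has $j'=j-1$
at every step where the sampled value is less than $\lambda_k^*-Ka$. It has
$j'=j$ at every step where the sampled value is at least $\lambda_k^*+Ka$. This
gives (\ref{foot}).

By step 1, at the two states $v_\mp$ of the main shock all components $w_i$ are
$O(\varrho a)$, except that $w_k=w_k(n,X_n-1)+O(\varrho a)$ at $v_-$. From
(\ref{shock}) we have
$s_n=\frac12(\lambda_k(v_-)+\lambda_k(v_+))+\sigma^2g_k(v_-,\sigma)$, and
likewise for $s$. Subtracting, and using $\nabla\lambda_k\cdot r_k=1$, we get
\[
s_n-s=\tfrac12\,w_k(n,X_n-1)+O(\varrho a).
\]
Together with (\ref{wk}) this proves (\ref{sn}), after enlarging $K$.
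\end{proof}

\subsection{Position of the computed shock}
We now fix $c_2>0$ such that $k$-shocks of size $-\varrho$ have jumps of length
at least $c_2\varrho$. We decrease $\kappa$ so that $K\kappa\leq1/4$ and
$K\kappa\leq c_2/2$.

\begin{proposition}\label{steer}
There is a constant $c_1>0$ such that the following holds for small $\varrho$
and $1/N\leq a\leq\kappa\varrho$. Assume that
\begin{itemize}
\item[(a)] $|Z_N(\lambda)-\lambda N|\leq aN/200$ whenever
$|\lambda-\lambda_k^*|\leq\varrho$;
\item[(b)] there is a set $\mathcal N$ of at least $aN/30$ steps $n<N$ with
$\theta_n\in[s,s+a/3[$, and $\mathcal N$ is covered by $M$ intervals of length
at most $aN$, where $aM\leq c_1\varrho$.
\end{itemize}
Then there is a datum $\bar u\in\mathcal D_{C\varrho}$ of the form (\ref{datum})
such that
\begin{equation}\label{lower}
\int_0^N|u^N-S_N\bar u|\,dx\geq c\,\varrho\,aN .
\end{equation}
\end{proposition}

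\begin{proof}
We may assume that each of the $M$ intervals contains a step
$n_\mu\in\mathcal N$. Put
\[
y_\mu=Z_{n_\mu}(s)-Z_{n_\mu}(\lambda_k^*),\qquad R=(K+6)aN,
\]
and define the pulses by
\[
\phi(x)=\max_\mu\,\min\Big\{1,\ \Big(2-\frac{|x-y_\mu|}{R}\Big)^+\Big\}.
\]
Then $\TV\{\phi\}\leq2M$ and $\|\phi\|\leq4RM$. If $c_1\leq1/2$, Proposition
\ref{speed} applies. For small $\varrho$ it gives $s-a/200\leq s_n\leq s+a$ for
all $n$.

The number of samples falling in a given interval increases with $n$. Hence
(\ref{X}) and (a) imply, for all $n\leq N$,
\begin{gather*}
|X_n-Z_n(s)|\leq Z_N(s+a)-Z_N(s-a)\leq3aN,\\
|Z_n(\lambda_k^*\pm Ka)-Z_n(\lambda_k^*)|\leq(K+1)aN.
\end{gather*}
Let $n\in\mathcal N$, and choose $\mu$ with $|n-n_\mu|\leq aN$. The difference
$Z_n(s)-Z_n(\lambda_k^*)$ changes by at most one at each step, so it is within
$aN$ of $y_\mu$. From (\ref{foot}) and $aN\geq1$ we conclude that
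$|j_n-y_\mu|\leq R$. Thus $\phi(j_n)=1$, and (\ref{sn}) gives
$s_n\geq s+a/3>\theta_n$.

The shock therefore advances at every step in $\mathcal N$. It also advances at
every step with $\theta_n<s-a/200$, and these two sets are disjoint. It follows
that
\[
X_N\geq Z_N(s-a/200)+\#\mathcal N\geq sN-\frac{aN}{100}+\frac{aN}{30}
\geq sN+\frac{aN}{50}.
\]

Let $U$ be the exact shock solution with states $u_\mp$ and jump along $x=st$.
On $]sN,X_N[\,\subset[0,N]$ we have $U(N,x)=u_+$ and $|u^N-u_-|\leq Ka$. Hence
\[
\int_0^N|u^N-U(N)|\,dx\geq\frac{c_2}{100}\,\varrho\,aN .
\]
On the other hand,
\[
\|S_N\bar u-U(N)\|\leq La\,|r_k(u_-)|\,\|\phi\|
\leq4L(K+6)\,|r_k(u_-)|\;c_1\varrho\,aN.
\]
Choosing $c_1$ small we obtain (\ref{lower}).
\end{proof}

\section{Approximation of a block of steps by straight fronts}
This section does not require a genuinely nonlinear field. We fix
$\bar u\in\mathcal D_\delta$, constant outside a bounded interval, so that there
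are finitely many waves at each time. Our aim is to compare several consecutive
steps of the scheme with the exact evolution.

\subsection{Tracing the waves}
Represent each wave of size $\sigma$ by the interval $0<\tau<|\sigma|$, with
Lebesgue measure. Let $\mathcal W_n$ be the disjoint union of these intervals at
time $n$, ordered by node, then by family, then by $\tau$. Each point inherits
the node, family and sign of its wave. To a point $\omega$ of an $i$-wave with
left state $v$ we give the \emph{tag}
\[
(U,\zeta)=\begin{cases}(v,\sigma)&\text{if the wave is a shock},\\
(\Psi_i(\tau\operatorname{sgn}\sigma)v,\,0)&\text{otherwise}.\end{cases}
\]
Its speed $\Lambda(\omega)=\lambda_i(U,\zeta)$ and its vector
$r(\omega)=\operatorname{sgn}\sigma\;r_i(U,\zeta)$ are Lipschitz functions of
the tag. The integral of $r$ over a wave is the jump across that wave. At step
$n$, a point moves to the next node exactly when $\Lambda(\omega)>\theta_n$.

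Consider a node with incoming waves $\sigma',\sigma''$ and outgoing waves
$\sigma$. List the incoming $i$-points that have the sign of $\sigma_i$, those
from $\sigma_i'$ first. Map them, preserving order and measure, onto an initial
segment of the outgoing $i$-wave, for as long as there is room. The points so
mapped \emph{survive}, and the other incoming points \emph{die}. Outgoing points
that are not reached are \emph{born}.

\begin{lemma}\label{trace}
At each node and time the following hold.
\begin{itemize}
\item[(i)] The points that die or are born have measure at most $C(\gamma+D)$.
\item[(ii)] The integral over the survivors of the modulus of the change of tag
is at most $CI$.
\item[(iii)] The pairs of survivors at this node whose order has just been
reversed have measure at most $D$. Survivors arriving at different nodes keep
their order.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_+$ and $P_-$ be the measures of the positive and of the negative incoming
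$i$-points. Then $\min\{P_+,P_-\}\leq\gamma$, and $\sigma_i=P_+-P_-+O(D)$ by
(\ref{inter}). Suppose that $\sigma_i\geq0$, the other case being symmetric.
Then $P_-\leq\gamma+CD$. The survivors have measure $\min\{P_+,\sigma_i\}$,
which differs from both $P_+$ and $\sigma_i$ by at most $P_-+CD$. This proves
(i).

For (ii), let $v_0$ be the state to the left of the node. Write $\sigma_{<i}$
for the vector $\sigma$ with its components $l\geq i$ replaced by zero. The left
states of the waves $\sigma_i'$, $\sigma_i''$, $\sigma_i$ are
\[
v'=\Psi(\sigma'_{<i})v_0,\qquad v''=\Psi(\sigma''_{<i})\Psi(\sigma')v_0,\qquad
v=\Psi(\sigma_{<i})v_0 .
\]
We have
\begin{equation}\label{left}
|v-v'|\leq C\Big(\sum_{l<i}|\sigma_l''|+D\Big),\qquad
|\Psi_i(\sigma_i')v-v''|\leq C\Big(\sum_{l>i}|\sigma_l'|+D\Big).
\end{equation}
The first bound follows directly from (\ref{inter}). For the second, delete the
components $\sigma'_l$ with $l>i$ from the formula for $v''$. By (\ref{inter}),
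what remains equals $\Psi_i(\sigma_i')\Psi(\sigma'_{<i}+\sigma''_{<i})v_0+O(D)$,
and hence $\Psi_i(\sigma_i')v+O(D)$.

Suppose first that $\sigma_i'\sigma_i''\geq0$ and that neither wave is a shock.
Measure $\tau$ from the beginning of each incoming wave. For a survivor from
$\sigma_i'$, the state $U$ changes from $\Psi_i(\pm\tau)v'$ to
$\Psi_i(\pm\tau)v$. For a survivor from $\sigma_i''$, it changes from
$\Psi_i(\pm\tau)v''$ to $\Psi_i(\pm\tau)\Psi_i(\sigma_i')v$. These changes are
controlled by the first and the second bound in (\ref{left}), respectively.
Their integral is at most $CD$.

In the remaining cases a survivor either belongs to a shock before and after the
interaction, or keeps its value of $\tau$. The same bounds then hold, with an
extra term $C|\sigma_i''|$ for survivors from $\sigma_i'$ and $C|\sigma_i'|$ for
survivors from $\sigma_i''$. The extra contribution to the integral is at most
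$C|\sigma_i'\sigma_i''|$. This is bounded by $CD$ if one of the waves is a
shock, and by $C\delta\gamma$ if they are contacts of opposite signs. This
proves (ii).

Finally, $\Lambda$ is nondecreasing within each fan, so one step preserves the
weak order of the nodes of any two points. The order of two survivors can thus
be reversed only if one comes from $\sigma_i'$ and the other from $\sigma_l''$
at the same node, with $i>l$. Such pairs are counted in $D$.
\end{proof}

\subsection{Estimating $u^{n+m}-S_mu^n$}
\begin{proposition}\label{block}
Let $B=\{n,\dots,n+m-1\}$, and let $I_B$ be the sum of the quantities $I$ over
all interactions produced by the steps in $B$. Then
\begin{equation}\label{blockest}
\|u^{n+m}-S_mu^n\|\leq C\big(m\,I_B+\delta\,\Delta(B)\big).
\end{equation}
\end{proposition}

\begin{proof}
We renumber the times so that $B=\{0,\dots,m-1\}$, and write
$\Delta=\Delta(B)$. For $\omega\in\mathcal W_n$, $0\leq n\leq m$, let
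$Y(\omega)$ be the node that it reaches at time $m$. A point that dies is
understood to continue moving by the same rule, with its last speed.

All speeds of $i$-points are within $C\delta$ of $\lambda_i^*$. At most
$C\delta m+2\Delta$ samples of the block fall in this range. So if an $i$-point
is at node $j$ at time $n$, before or after the interaction there, then
\begin{equation}\label{spread}
|Y-y_i|\leq C\delta m+2\Delta,\qquad
y_i:=j+\#\{n\leq n'<m:\theta_{n'}<\lambda_i^*\}.
\end{equation}

\emph{1. Moving the waves to their final positions.} Define
\[
F_n(x)=\bar u(-\infty)+\int_{\mathcal W_n}r(\omega)\,H(x-Y(\omega))\,d\omega .
\]
Then $F_m=u^m$. The difference $F_n-F_{n-1}$ is a sum over the nodes $j$ of the
functions $\sum_i\int H(x-y)\,d\mu_i(y)$. Here $\mu_i$ is the image under $Y$ of
the measure $r\,d\omega$ on the outgoing $i$-points, minus its image on the
incoming ones. Since $Y$ is unchanged for survivors, Lemma \ref{trace} gives
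$|\mu_i|(\R)\leq C(\gamma+D)$.

The total mass of $\mu_i$ is smaller. Indeed $r=\pm r_i(u_*)+O(\delta)$, and the
signed measure of the points born minus that of the points that die is
$\sigma_i-\sigma_i'-\sigma_i''=O(D)$. Together with Lemma \ref{trace} this
yields $|\mu_i(\R)|\leq CI$. Also $\sum_i\mu_i(\R)=0$, because the interaction
does not change the total jump at the node. By (\ref{spread}), the contribution
of the node has $L^1$ norm at most
\[
\sum_i\int|y-y_i|\,d|\mu_i|(y)+\sum_i|\mu_i(\R)|\,|y_i-j|
\leq C\big(mI+\Delta(\gamma+D)\big).
\]
Summing and using (\ref{sums}), we get
\begin{equation}\label{F0}
\|u^m-F_0\|\leq C(mI_B+\delta\Delta).
\end{equation}

\emph{2. Keeping the shocks whole.} Call a point of $\mathcal W_0$
\emph{persistent} if it survives until time $m$. By Lemma \ref{trace}(i), the
measure $\beta$ of the other points satisfies $\beta\leq C\delta$ and
$\delta\beta\leq CI_B$.

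The persistent points of an initial shock lie in one and the same shock at each
time, so they share one value of $Y$. Let $\tilde Y$ take this value on the
entire shock. On a shock without persistent points, let $\tilde Y$ be any one of
the values of $Y$ there. On the other waves set $\tilde Y=Y$. Define
$\tilde F_0$ like $F_0$, with $\tilde Y$ in place of $Y$. Since $\tilde Y=Y$ at
all persistent points, (\ref{spread}) gives
\begin{equation}\label{F1}
\|\tilde F_0-F_0\|\leq C\beta(\delta m+\Delta)\leq C(mI_B+\delta\Delta).
\end{equation}

Let $j(\omega)$ be the initial node of $\omega\in\mathcal W_0$, and put
$\dot x(\omega)=(\tilde Y(\omega)-j(\omega))/m\in[0,1]$. If the speed of a
persistent point stays within $\rho(\omega)$ of its initial value
$\Lambda(\omega)$, then
\[
Z_m(\Lambda-\rho)\leq m\dot x\leq Z_m(\Lambda+\rho),
\]
so that $|\dot x-\Lambda|\leq\rho+\Delta/m$. By Lemma \ref{trace}(ii) we can
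choose $\rho$ with integral at most $CI_B$. For the other points, the same
argument gives $|\dot x-\Lambda|\leq C\delta+\Delta/m$. Therefore
\begin{equation}\label{vel}
\int_{\mathcal W_0}|\dot x-\Lambda|\,d\omega\leq C\big(I_B+\delta\Delta/m\big).
\end{equation}

Next we claim that
\begin{equation}\label{cross}
\operatorname{meas}\big\{(\omega,\omega'):\ \omega<\omega',\
\tilde Y(\omega)>\tilde Y(\omega')\big\}\leq CI_B .
\end{equation}
The pairs containing a point that is not persistent have measure at most
$C\delta\beta$. For any other pair in this set, the order is reversed at some
step of the block, and Lemma \ref{trace}(iii) applies.

\emph{3. The straight fronts.} The tracing maps are piecewise translations, and
$\Lambda$ is affine in $\tau$ on each wave. Hence $\tilde Y$ is constant on each
of finitely many intervals that partition $\mathcal W_0$. Given $\eps>0$, cut
$\mathcal W_0$ into finitely many pieces on which $\tilde Y$ is constant. Each
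shock is one piece, and all other pieces have length at most $\eps$.

Number the pieces $\alpha=1,2,\dots$ in their order. Piece $\alpha$ is an
elementary wave $u_\alpha^+=\Psi_i(\sigma_\alpha)u_\alpha^-$ at a node
$j_\alpha$, and $\dot x$ has a constant value $\dot x_\alpha$ on it. Let
$\Lambda_\alpha$ be the speed of one of its points. For $\eps'>0$ so small that
$\alpha\eps'<1$ for all $\alpha$, set
\[
\psi(t,x)=\bar u(-\infty)+\sum_\alpha(u_\alpha^+-u_\alpha^-)\,
H\big(x-j_\alpha-\alpha\eps'-t\dot x_\alpha\big).
\]
This function has variation at most $C\delta$. As $\eps'\to0$ we have
$\psi(0)\to u^0$ and $\psi(m)\to\tilde F_0$ in $L^1$.

The fronts of $\psi$ lie on distinct lines. Two of them, $\alpha<\alpha'$, cross
during $[0,m]$ exactly when $\tilde Y$ is larger on $\alpha$ than on $\alpha'$.
Except at finitely many times, the states adjacent to front $\alpha$ are
$u_\alpha^\pm+z_\alpha(t)$. Here $|z_\alpha|$ is at most $C$ times the total
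strength of the fronts that cross $\alpha$. By (\ref{cross}),
\begin{equation}\label{z}
\sum_\alpha|\sigma_\alpha|\,|z_\alpha(t)|\leq CI_B .
\end{equation}

The right state $u_\alpha^++z_\alpha$ differs from
$\Psi_i(\sigma_\alpha)(u_\alpha^-+z_\alpha)$ by
$O(|\sigma_\alpha||z_\alpha|)$. With the latter as right state, the Riemann
solution is a single wave of size $\sigma_\alpha$, whose speeds are within
$C(|z_\alpha|+\eps)$ of $\Lambda_\alpha$. The Lipschitz dependence of
$\mathcal R$ on its data thus gives, in (\ref{errform}),
\[
e_\alpha\leq C|\sigma_\alpha|\big(|z_\alpha|+|\dot x_\alpha-\Lambda_\alpha|+\eps\big).
\]
From (\ref{vel}) and (\ref{z}) we obtain
\[
\|\psi(m)-S_m\psi(0)\|\leq C\big(mI_B+\delta\Delta+m\delta\eps\big).
\]
Let $\eps'\to0$ and then $\eps\to0$. Combined with (\ref{F0}) and (\ref{F1}),
this proves (\ref{blockest}).
\end{proof}

\section{Size of $u^h(T)-S_T\bar u$}\label{final}
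We first work with $h=1$. We assume that $N\geq3$ and that
$\delta N\geq C_0\ln^2N$, for a large constant $C_0$.

\paragraph{Upper bounds.}
Split $\{0,\dots,N-1\}$ into intervals $B$ of length at most $m$. We have
$\|u^0-\bar u\|\leq\delta$. Proposition \ref{block}, the Lipschitz continuity of
$S$ and (\ref{sums}) then give
\begin{equation}\label{upper}
\|u^N-S_N\bar u\|\leq C\Big(\delta+m\delta^2+\delta\sum_B\Delta(B)\Big).
\end{equation}
This holds for every $\bar u\in\mathcal D_\delta$. Indeed, one can make $\bar u$
constant to the left and to the right of a large interval, use the finite speed
of propagation, and let the interval grow.

The van der Corput sequence is defined by $\theta_n=\sum_l b_l2^{-l-1}$, where
$n=\sum_l b_l2^l$ in binary notation. Its visits to a dyadic interval
$[l2^{-q},(l+1)2^{-q}[$ form one residue class modulo $2^q$. So
$\Delta(B)\leq1$ for every interval $B$ whose length is a power of two. Take for
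$m$ the power of two with $\sqrt{N/\delta}\leq m<2\sqrt{N/\delta}$. Use as many
blocks of length $m$ as possible, and split the remainder according to its
binary expansion. There are at most $N/m+1+\log_2N$ blocks, and (\ref{upper})
becomes
\begin{equation}\label{vdc}
\|u^N-S_N\bar u\|\leq C\big(\delta^{3/2}\sqrt N+\delta\ln N\big)
\leq C\delta^{3/2}\sqrt N .
\end{equation}
The binary expansion also shows that this sequence satisfies (\ref{logdisc}).

For an arbitrary sequence satisfying (\ref{logdisc}), take
$m=\lceil\sqrt{N\ln N/\delta}\,\rceil\leq N$. There are at most $2N/m$ blocks,
each with $\Delta(B)\leq2\Gamma\ln N$. Hence
\begin{equation}\label{logup}
\|u^N-S_N\bar u\|\leq C(1+\Gamma)\,\delta^{3/2}\sqrt{N\ln N}.
\end{equation}

\paragraph{An arbitrary sequence.}
From now on the $k$-th field is genuinely nonlinear. We put $\varrho=c_0\delta$,
with $c_0$ so small that all the data considered below lie in
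$\mathcal D_\delta$. Let
\[
a=\sqrt{c_1\varrho/N}.
\]
Since $\delta N\geq C_0$, we have $1/N\leq a\leq\kappa\varrho$.

Suppose that condition (a) of Proposition \ref{steer} fails at some $\lambda$.
The shock of size $-\varrho$ with left state $\Psi_k(\tau)u_*$ has speed
$\lambda_k^*+\tau-\varrho/2+O(\varrho^2)$. This equals $\lambda$ for some
$|\tau|\leq2\varrho$. Take this shock, placed at the origin, as initial datum.
At time $N$ the scheme puts it at $Z_N(\lambda)$ instead of $\lambda N$, so
(\ref{lower}) holds.

Suppose instead that (a) holds. The number of steps $n<N$ with
$\theta_n\in[s,s+a/3[$ is then between $aN/30$ and $aN$. Covering these steps by
single points we have $aM\leq a^2N=c_1\varrho$, which is (b). In either case
there is $\bar u\in\mathcal D_\delta$ with
\begin{equation}\label{low}
\int_0^N|u^N-S_N\bar u|\,dx\geq c\,\varrho\,aN\geq c\,\delta^{3/2}\sqrt N .
\end{equation}

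\paragraph{A sequence with clusters.}
We rearrange the van der Corput sequence on each range $[2^{\nu-1},2^\nu[$, for
all sufficiently large $\nu$. Set
\[
N=2^\nu,\qquad a=\sqrt{c_1\varrho\,\nu/N},\qquad g=\lceil2^{\nu/4}\rceil .
\]
Choose $q$ with $a/12<2^{-q}\leq a/6$, and a dyadic interval
$J\subset[s,s+a/3[$ of length $2^{-q}$. In $[N/2,N[$ select
$M=\lfloor N/(\nu2^{q+1})\rfloor$ disjoint groups of $\nu2^q$ consecutive steps.

In each group the sequence visits $J$ at the times $t+l2^q$, $0\leq l<\nu$, for
some $t$. For $1\leq l<\nu$, exchange the term with index $t+l2^q$ and the term
with index $t+lg$. Since $\nu g<2^q$ for large $\nu$, these exchanges are
disjoint and stay inside the group.

The new sequence satisfies (\ref{logdisc}) with an absolute constant. To see
this, let $B$ be an interval of length $m$. Groups contained in $B$ do not
affect $\Delta(B)$, and at most two groups meet $B$ without being contained in
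it. In such a group the altered terms lie on two arithmetic progressions, each
with at most $\nu$ terms and with difference at least $2^{\nu/4}$. The number of
them in $B$ is at most
\[
2\min\{\nu,\ 1+m2^{-\nu/4}\}\leq4+8\log_2m .
\]

We check the hypotheses of Proposition \ref{steer} for large $\nu$. Clearly
$1/N\leq a\leq\kappa\varrho$. The rearrangement does not change $Z_N$, so
$|Z_N(\lambda)-\lambda N|\leq1$ and (a) holds. Let $\mathcal N$ consist of the
steps $t+lg$, $0\leq l<\nu$, of all $M$ groups. Then
\[
\#\mathcal N=\nu M\geq\frac{aN}{24}-\nu\geq\frac{aN}{30},\qquad
aM\leq\frac{a^2N}{\nu}=c_1\varrho,
\]
and $\mathcal N$ is covered by $M$ intervals of length $\nu g\leq aN$. Thus (b)
holds, and for some $\bar u\in\mathcal D_\delta$ we have
\begin{equation}\label{loglow}
\|u^N-S_N\bar u\|\geq c\,\varrho\,aN\geq c\,\delta^{3/2}\sqrt{N\ln N}.
\end{equation}

\paragraph{A fixed datum.}
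We return to the mesh $h=T/N$. This multiplies all $L^1$ norms by $h$, and
$h\sqrt N=\sqrt{hT}$. The datum in (\ref{low}) depends on $N$, but several such
data can be combined into one.

Let $\theta$ be given, and let $\eta(h)>0$ tend to zero with $h$. For
$\mu\geq1$ put $\delta_\mu=2^{-\mu}\delta/3$. Choose $N_\mu\to\infty$ so large
that (\ref{low}) applies with $\delta_\mu$, and that
$\delta_\mu^{3/2}\geq\mu\,\eta(h_\mu)$, where $h_\mu=T/N_\mu$. Let $\bar u_\mu$
be the corresponding datum, rescaled to the mesh $h_\mu$. Define
\[
\bar u(x)=\bar u_\mu(x-5\mu T)\qquad\text{if }-2T\leq x-5\mu T<2T,
\]
and $\bar u=u_*$ elsewhere. Then $\bar u\in\mathcal D_\delta$.

The shift $5\mu T$ is a multiple of $h_\mu$. At time $T$, on the interval
$[5\mu T,5\mu T+T]$, both the exact solution and the approximation with mesh
$h_\mu$ depend only on the $\mu$-th part of the datum. By (\ref{low}), the error
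for this mesh is at least $c\,\mu\,\eta(h_\mu)\sqrt{h_\mu T}$.

Collecting this and (\ref{vdc})--(\ref{loglow}), we arrive at our result.

\begin{theorem}\label{main}
Let the system (\ref{cl}) be smooth and strictly hyperbolic near $u_*$, with
speeds in $]0,1[$ and with each field genuinely nonlinear or linearly
degenerate. There are positive constants $\delta_0,C_0,C,c$ such that the
following holds for $0<\delta\leq\delta_0$, $T>0$ and $h=T/N$, where $N\geq3$
and $\delta N\geq C_0\ln^2N$.
\begin{itemize}
\item[(i)] For the van der Corput sequence,
$\mathcal E\leq C\delta^{3/2}\sqrt{hT}$.
\item[(ii)] For every sequence satisfying (\ref{logdisc}),
$\mathcal E\leq C(1+\Gamma)\,\delta^{3/2}\sqrt{hT\ln N}$.
\end{itemize}
If at least one field is genuinely nonlinear, these bounds are optimal:
\begin{itemize}
\item[(iii)] For every sampling sequence,
$\mathcal E\geq c\,\delta^{3/2}\sqrt{hT}$.
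\item[(iv)] There is a sequence, depending on the system and on $\delta$, that
satisfies (\ref{logdisc}) with an absolute constant $\Gamma$ and for which
$\mathcal E\geq c\,\delta^{3/2}\sqrt{hT\ln N}$ whenever $N$ is a sufficiently
large power of two.
\item[(v)] For every sampling sequence and every positive function
$\eta(h)\to0$, there is a single datum $\bar u\in\mathcal D_\delta$ such that
\[
\limsup_{N\to\infty}\frac{\|u^h(T)-S_T\bar u\|_{L^1}}{\eta(h)\sqrt h}=\infty .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The data used for (iii) and (iv) have exactly one jump. Away from it their
slope is at most $a|r_k|/(Rh)\leq C/T$, uniformly in $h$. So the rate cannot be
improved by restricting to one shock on a uniformly Lipschitz background. The
statements cover, for instance, Burgers' equation, the $p$-system and the Euler
equations of a polytropic gas away from the vacuum.
\end{remark}

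\begin{remark}
The data in (iii)--(v) are chosen after the sequence. The theorem therefore says
nothing about the mean error for a given datum under random sampling. Nor do we
claim (i) and (ii) for the more general systems treated in \cite{MB}, since our
tracing uses the fact that shocks do not split.
\end{remark}

\end{document}
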